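\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\title{Exact convergence rates for ray-tracing by transfer operators
in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stationary density of rays in a damped cavity solves an inhomogeneous
equation for a transfer operator. For the circular billiard, Fourier
approximations of this equation are known to converge with a power given by
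the Sobolev order $s$ of the source. Here we find the exact power for every
smooth convex billiard of positive curvature, whether its dynamics is
integrable, mixed or chaotic. It equals
$\min\{s,(s+\sigma_0)/2,\sigma_1\}$, where $\sigma_0$ and $\sigma_1$ are
given by variational formulae involving damping, entropy and Lyapunov
exponents. The circular rate thus persists precisely up to $s=\sigma_0$, and
a single hyperbolic periodic orbit limits the rate even for infinitely smooth
sources. We evaluate both thresholds for ellipses, and account for rates
previously observed numerically in a deformed circle.
\end{abstract}

\section{Introduction}

At short wavelengths the energy of acoustic, elastic and electromagnetic waves
travels along rays. When many reflections contribute, it is more economical to
transport a density of rays than to follow them one by one. This is the idea
behind Dynamical Energy Analysis \cite{Tanner}, where the stationary density
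$f$ produced by a source $f_0$ is obtained from
\begin{equation}\label{eq:op}
(I-\LL)f=f_0
\end{equation}
with a transfer operator $\LL$. In practice $\LL$ is replaced by a matrix, and
one would like to know how fast the resulting error decreases and how this
depends on the ray dynamics.

The disc was treated by Slipantschuk, Richter, Chappell, Tanner, Just and
Bandtlow \cite[Theorem 3.4]{SRC}. For rotationally symmetric damping and
integers $s>t\ge0$, they showed that truncation at Fourier order $K$ produces
an error $O(K^{t-s})$ in the Sobolev space $H^t$ if $f_0\in H^s$. They
observed the same rates numerically in two deformed circles, and raised the
possibility that the estimate survives in chaotic billiards. Their proof uses
the explicit action of the circular collision map on Fourier modes, and they
left other domains open. Later work by the same group concerns Ulam's method
in triangles \cite{Ulam}. We know of no proven rate for a smooth table other
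than the disc.

To describe our setting, let
$\Gamma\colon\mathbb R/2\pi\mathbb Z\to\mathbb R^2$ be a regular $C^\infty$
parametrisation of the boundary of a convex table with curvature $\kappa>0$.
A collision is recorded by its position $x$ and by the angle $y$ between the
outgoing ray and the inward normal. As in \cite{SRC} we identify $y=\pi/2$
with $y=-\pi/2$, so that the collision map $T$ and its inverse $\phi$ act on
the torus $\Omega=(\mathbb R/2\pi\mathbb Z)\times(\mathbb R/\pi\mathbb Z)$.
Damping is described by any $C^\infty$ weight $w\colon\Omega\to(0,1)$, and
\[
\LL f=w\cdot(f\circ\phi),\qquad
\LL^nf=w_n\cdot(f\circ\phi^n),\qquad w_n=\prod_{k=0}^{n-1}w\circ\phi^k .
\]
Let $V_K$ be the span of the modes $\ee^{\mathrm i(k_1x+2k_2y)}$ with
$|k_1|,|k_2|<K$. The approximate problem is
\begin{equation}\label{eq:proj}
(I-\Pi_K\LL\Pi_K)f_K=f_0 ,
\end{equation}
where $\Pi_K$ is the orthogonal projection onto $V_K$ in
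$L^2(\rho\dd x\dd y)$, and the smooth positive density $\rho$ is chosen so
that $\LL$ is a strict contraction. An explicit choice is always available.
The scheme of \cite{SRC} is the case $\rho=1$, which is allowed for the disc,
and for any table if the damping is strong enough.

Our purpose is to determine the exact order of $f-f_K$. For an ergodic
$T$-invariant probability measure $\nu$, let $h(\nu)$ be its entropy,
$\lambda(\nu)$ its largest Lyapunov exponent and
$d(\nu)=-\int\log w\dd\nu$ its damping rate. Put
\begin{equation}\label{eq:sigma}
\sigma_0=\inf_{\lambda(\nu)>0}\frac{d(\nu)}{\lambda(\nu)},\qquad
\sigma_1=\inf_{\lambda(\nu)>0}
\frac{2d(\nu)+\lambda(\nu)-h(\nu)}{2\lambda(\nu)},
\end{equation}
with $\inf\emptyset=\infty$. We shall prove that the largest $H^t$ error over
the unit ball of $H^s$ is $K^{t-\alpha(s)+o(1)}$, where
\begin{equation}\label{eq:alpha}
\alpha(s)=\min\Bigl\{s,\ \frac{s+\sigma_0}{2},\ \sigma_1\Bigr\}.
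\end{equation}
No assumption is made on the dynamics, and $s$ and $t$ need not be integers.

Both thresholds have relatives elsewhere. Expressions like $\sigma_0$ govern
the essential spectra of transfer and advection operators \cite{GL,Shv}, and
our treatment of $s<\sigma_0$ is a standard argument of that kind. A
counterpart of $\sigma_1$ was derived heuristically for decaying scalars in
chaotic fluid flows \cite{Nam,Neu}, and pressure formulae give the box
dimension of invariant graphs over uniformly expanding or hyperbolic systems
\cite{Bed,DGGJ}. Convex billiards are not uniformly hyperbolic, so we use
Yomdin's reparametrisation method \cite{Yom}, which also underlies the entropy
formulae for the growth of $\int\|DT^n\|$ in \cite{Koz,Zang}. From Buzzi,
Crovisier and Sarig \cite{BCS} and Burguet \cite{Bur} we take the idea that
`neutral' stretches of an orbit, along which a curve does not grow, carry no
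entropy. The new steps are an estimate for weighted moments of $\|DT^n\|$ at
all spatial scales, its conversion into Sobolev bounds with a loss of
derivatives, and the construction of sources which attain these bounds. To
our knowledge the middle term in \eqref{eq:alpha} has not appeared before.

Section~\ref{sec:sob} determines how much smoothness the solution of
\eqref{eq:op} inherits from the source. Section~\ref{sec:conv} turns this into
error bounds, proves matching lower bounds, and ends with the main result,
Theorem~\ref{thm:main}. Section~\ref{sec:disc} interprets the result and
applies it to circles, ellipses and a deformed circle. Two technical lemmas
are proved in the appendix.

\section{Transfer operators between Sobolev spaces}\label{sec:sob}

We write $\|\cdot\|_2$ for the norm of $L^2(\Omega,\mathrm dx\dd y)$, $|S|$
for the area of a set $S$, and $\|u\|_{H^s}=\|(1-\nabla^2)^{s/2}u\|_2$. Maps
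of $\Omega$ are lifted to $\mathbb R^2$ when we take derivatives or diameters.
The constants $C\ge1$ and $\theta\in(0,1)$ may change from line to line. They
depend on $\Gamma$, $w$ and on parameters which have been fixed, but not on
$n$, $N$, $K$ or the functions being estimated.

Let $P_K$ be the ordinary Fourier projection onto $V_K$, and let
$\Delta_vu=u(\cdot+v)-u$. We recall three standard facts. First, for
$0\le t\le s$,
\begin{equation}\label{eq:JB}
\|(I-P_K)u\|_{H^t}\le K^{t-s}\|u\|_{H^s},\qquad
\|P_Ku\|_{H^t}\le CK^t\|u\|_2 .
\end{equation}
Second, if $p$ is an integer and $0<\gamma<p$, Parseval's identity gives
\begin{equation}\label{eq:diff}
\|u\|_{H^\gamma}^2\asymp\|u\|_2^2+
\int_{\mathbb R^2}\|\Delta_v^pu\|_2^2\,|v|^{-2-2\gamma}\dd v .
\end{equation}
Third, let $\mathcal Q_N$ be the partition of $\Omega$ into an $N\times N$
grid of congruent rectangles. The Sobolev embedding on each rescaled rectangle
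and \eqref{eq:JB} give
\begin{equation}\label{eq:sample}
\sum_{Q\in\mathcal Q_N}\sup_Q|u|^2\le CN^2\|u\|_2^2\qquad(u\in V_N).
\end{equation}

We begin with the collision map. Its Jacobian with respect to a smooth
density $\rho>0$ is $J_\rho=|\det DT|\,(\rho\circ T)/\rho$.

\begin{lem}\label{lem:T}
The map $T$ is a $C^\infty$ diffeomorphism of $\Omega$. For
$\rho_\epsilon(x,y)=|\Gamma'(x)|(\cos^2y+\epsilon^2)^{1/2}$ we have
$J_{\rho_\epsilon}\to1$ uniformly as $\epsilon\to0$. In particular, for every
$\eta>0$,
\begin{equation}\label{eq:jac}
C^{-1}\ee^{-\eta n}\le|\det DT^n|\le C\ee^{\eta n}\qquad(n\ge0).
\end{equation}
\end{lem}

\begin{proof}
The vector $(\Gamma(x')-\Gamma(x))/\sin\frac{x'-x}2$ is defined up to sign,
and extends smoothly and without zeros to $x'=x$. Hence the angle
$Y(x,x')\in\mathbb R/\pi\mathbb Z$ which it makes with the normal at $x$ is
smooth. Off the diagonal $\partial_{x'}Y\ne0$, because chords meet the
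boundary transversally. On the diagonal
$|\partial_{x'}Y|=\kappa|\Gamma'|/2\neq0$. By strict convexity
$\Theta(x,x')=(x,Y(x,x'))$ is bijective, so it is a diffeomorphism. The map
$T$ is obtained by applying in turn $\Theta^{-1}$, the exchange of $x$ and
$x'$, $\Theta$, and $y\mapsto-y$. It is therefore a diffeomorphism too.

Write $T(x,y)=(x',y')$ with $|y|,|y'|<\pi/2$. Since $T$ preserves
$|\Gamma'(x)|\cos y\dd x\dd y$ (see \cite{Tab}),
\[
J_{\rho_\epsilon}^2=\frac{1+\epsilon^2/\cos^2y'}{1+\epsilon^2/\cos^2y}.
\]
This tends to $1$ uniformly outside any neighbourhood of the circle
$\cos y=0$. Moreover, $J_{\rho_\epsilon}$ lies between $1$ and
$\cos y/\cos y'$. The latter ratio tends to $1$ at that circle, as both
cosines equal $\kappa(x)\ell/2+O(\ell^2)$ for a short chord of length $\ell$.
So the convergence is uniform on $\Omega$, and \eqref{eq:jac} follows from the
chain rule.
\end{proof}

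Thus $\LL$ and $\LL^{-1}$ are bounded on every $H^s$. By a change of
variables, the squared norm of $\LL$ on $L^2(\rho\dd x\dd y)$ is
$\sup\,(w\circ T)^2J_\rho$.

\begin{defn}
A smooth density $\rho>0$ is \emph{admissible} if
$\sup\,(w\circ T)^2J_\rho<1$.
\end{defn}

The density $\rho_\epsilon$ is admissible for small $\epsilon$. Consequently
$\RR=(I-\LL)^{-1}=\sum_{n\ge0}\LL^n$ is bounded on $L^2$.

By \eqref{eq:jac}, the Lyapunov exponents of an ergodic measure are
$\pm\lambda$. Ruelle's inequality $h\le\lambda$ \cite{Rue} and
$d\ge d_{\min}=-\log\|w\|_\infty>0$ give
$0<\sigma_0\le\sigma_1\le\sigma_0+\frac12$. Furthermore, if
$0\le\sigma<\sigma_0$ and $0\le\gamma<\sigma_1$, there is $\omega>0$ such that
\begin{equation}\label{eq:gap}
2\sigma\lambda-2d\le-\omega,\qquad h+(2\gamma-1)\lambda-2d\le-\omega
\end{equation}
for all ergodic measures, including those with $\lambda=0$. Indeed, the
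left-hand sides are at most $-2(1-\sigma/\sigma_0)d_{\min}$ and
$-2(1-\gamma/\sigma_1)d_{\min}$, respectively.

Below the first threshold no smoothness is lost.

\begin{lem}\label{lem:low}
If $0\le s<\sigma_0$, then $\|\LL^n\|_{H^s\to H^s}\le C\theta^n$.
\end{lem}

\begin{proof}
For $s=0$ use an admissible density. Let $s>0$. The continuous functions
$\log(w_n\|D\phi^n\|^s)$ form a subadditive sequence. The linear growth rate
of their maxima is therefore the supremum of their growth rates over ergodic
measures \cite{Sch}, which is $\sup_\nu(s\lambda-d)<0$. By \eqref{eq:jac} we
can fix $q$ such that $w_q^2\|D\phi^q\|^{2s}/|\det D\phi^q|\le1/8$. The
operator $(\LL^q)^*(1-\nabla^2)^s\LL^q$ is pseudodifferential of order $2s$,
and its principal symbol at $(\phi^qz,\xi)$ is
\[
w_q(z)^2\,|D\phi^q(z)^{\top}\xi|^{2s}/|\det D\phi^q(z)|\le|\xi|^{2s}/8 .
\]
Subtracting this operator from $\frac14(1-\nabla^2)^s$ and applying
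G\aa rding's inequality \cite[Chapter 7]{Tay}, we get
$\|\LL^qu\|_{H^s}^2\le\frac14\|u\|_{H^s}^2+C\|u\|_2^2$. Now iterate and use
the case $s=0$.
\end{proof}

Above $\sigma_0$, stretching beats damping along some orbits, and we must show
that these orbits occupy little area. The relevant quantity is
\[
G_n(z)=w_n(T^nz)^2\,\|DT^n(z)\|^{2\gamma}.
\]

\begin{lem}\label{lem:moment}
If $\sigma_0\le\gamma<\sigma_1$ and $\tau>\gamma-\sigma_0$, then
\[
\int_\Omega G_n|u|^2\le C\theta^n\|u\|_{H^\tau}^2\qquad(u\in H^\tau,\ n\ge0).
\]
\end{lem}

\begin{proof}
Choose $\sigma\in(0,\sigma_0)$ with $\beta:=2(\gamma-\sigma)<2\tau$, and let
$\omega$ be as in \eqref{eq:gap}. Let $R\ge1$ bound $\log\|DT^{\pm1}\|$ and
$|\log w|$, and fix an integer $M\ge\max\{2,4R/\omega\}$. Put $g=T^q$, where
$q\ge2$ will be chosen later. Let $\epsilon$ be given by Lemma~\ref{lem:A1}
for $g$ and $M$, and let $\mathcal Q$ be a grid partition with cells of
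diameter less than $\epsilon$. For unit vectors $v$ define
\[
\hat g(z,v)=\Bigl(gz,\frac{Dg(z)v}{|Dg(z)v|}\Bigr),\qquad
a(z,v)=\log|Dg(z)v|,\qquad b(z)=\log w_q(gz).
\]

\emph{Step 1: coding a segment.}
Consider a segment $\psi(t)=z_0+t\epsilon\ee^{-k_0}v$, $t\in[0,1]$, where
$|v|=1$ and $k_0\ge0$ is an integer. To each $t$ we attach the integers
\[
a_j=\lceil a(\hat g^j(\psi(t),v))\rceil,\quad
b_j=\lceil b(g^j\psi(t))\rceil,\quad
c_j=\max\{a_j-k_j,0\},\quad k_{j+1}=k_j-a_j+c_j .
\]
Then $k_j\ge0$, and $k_{j+1}=0$ whenever $c_j>0$. One may think of
$\epsilon\ee^{-k_j}$ as the size of a piece of the $j$th image of the segment,
which has to be cut when $c_j>0$. We record its position only at those times:
let $Q_j\in\mathcal Q$ be the cell containing $g^{j+1}\psi(t)$ if $c_j>0$, and
let $Q_j=*$ otherwise.

Fix a word $(a_j,b_j,c_j,Q_j)_{0\le j<m}$, which determines $k_1,\dots,k_m$,
and let $Y\subset[0,1]$ be the set of $t$ producing it. Put
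$\mathcal N=2C_M\ee^{2Rq/M}$, with $C_M$ from Lemma~\ref{lem:A1}. We claim
that, for $j\le m$, the set $Y$ is covered by at most $\mathcal N^j$ intervals
on which $g^j\circ\psi$ is $\epsilon\ee^{-k_j}$-bounded in the sense of the
appendix. This is clear for $j=0$. To pass from $j$ to $j+1$, apply
Lemma~\ref{lem:A1} on each interval with $\ell=\epsilon\ee^{-k_j}$ and
$\ell'=\epsilon\ee^{-k_{j+1}}$, noting that $\ell/\ell'\le\ee^{Rq}$. If
$c_j=0$, the rescaled image curve has speed at most $\ee^{a_j}\ell=\ell'$ at
points of $Y$, and we use the first alternative of that lemma. If $c_j>0$,
these points are mapped into $Q_j$, which lies in a disc of radius
$\epsilon=\ell'$, and we use the second. This proves the claim.

Let $J$ be one of the intervals for $j=m$. Evaluating the speed at a point of
$J\cap Y$ gives $|J|\,\ee^{-k_0}\ee^{\sum(a_j-1)}\le\ee^{-k_m}$. Since
$k_0-k_m=\sum(a_j-c_j)$, the Lebesgue measure of $Y$ satisfies
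\begin{equation}\label{eq:Y}
|Y|\le(\ee\mathcal N)^m\exp\Bigl(-\sum_{j<m}c_j\Bigr).
\end{equation}
Set $\Phi_j=2b_j+2\sigma a_j+(\beta-1)c_j$. Then
$\sum(2b_j+2\gamma a_j-c_j)=\sum\Phi_j+\beta(k_0-k_m)$. As $\beta k_m\ge0$,
inequality \eqref{eq:Y} yields
\begin{equation}\label{eq:seg}
\int_0^1w_{mq}(g^m\psi(t))^2\,|Dg^m(\psi(t))v|^{2\gamma}\dd t
\le\ee^{\beta k_0}(\ee\mathcal N)^m
\sum_{\text{words}}\exp\sum_{j<m}\Phi_j .
\end{equation}

\emph{Step 2: summing over words.}
Let $\widehat\Sigma$ consist of all pairs formed by a unit tangent vector
$(z,v)$ and a sequence $(a_j,b_j,c_j,Q_j)_{j\ge0}$, with integers
$|a_j|,|b_j|\le Rq+1$, $0\le c_j\le Rq+1$ and $Q_j\in\mathcal Q\cup\{*\}$,
such that
\begin{enumerate}[(a)]
\item $a_j-a(\hat g^j(z,v))$ and $b_j-b(g^jz)$ lie in $[0,1]$;
\item $Q_j=*$ if $c_j=0$, while $Q_j$ is a cell with
$g^{j+1}z\in\overline{Q_j}$ if $c_j>0$;
\item $\sum_{l=i+1}^j(c_l-a_l)=0$ whenever $i<j$ and $c_i,c_j>0$.
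\end{enumerate}
This set is compact, and is mapped into itself by the product of $\hat g$ and
the shift. Forgetting $(z,v)$ gives a subshift $\Sigma$ on a finite alphabet,
which contains the codes of Step 1 for all segments and all $k_0$. The
exponential growth rate $P$ of the sum in \eqref{eq:seg}, extended over all
words of $\Sigma$, is a topological pressure. By the variational principle
\cite[Chapter 9]{Wal}, $P$ is the supremum of entropy plus $\int\Phi_0$ over
the ergodic measures of $\Sigma$.

Take such a measure, with entropy $h_\Sigma$, and lift it to an ergodic
measure on $\widehat\Sigma$. Let $\nu'$ be the distribution of $z$. Then
$\nu=q^{-1}\sum_{i<q}T^i_*\nu'$ is ergodic for $T$; we write $h,\lambda,d$ for
its characteristics. The entropy of $\nu'$ under $g$ is $qh$, and
$\int b=-qd$. The theorems of Birkhoff and Oseledets give
$\int a=\pm q\lambda$. In the following two cases the implied constants do not
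depend on $q$, $\mathcal Q$ or the measure.

If $c_0=0$ almost surely, only $O(q^2)$ symbols occur, so
$h_\Sigma=O(\log q)$. Hence
\[
h_\Sigma+\textstyle\int\Phi_0\le q(2\sigma\lambda-2d)+O(\log q).
\]
Otherwise $c_j>0$ infinitely often almost surely, and (c) and Birkhoff's
theorem give $\int a_0=\int c_0>0$. Together with (a) this implies
$|\int a_0-q\lambda|\le1$, whichever sign $\int a$ has. By (b), the cell
containing $gz$ leaves at most ten possibilities for $Q_0$, and so $O(q^3)$
possibilities for the first symbol. Thus $h_\Sigma\le qh+O(\log q)$. As
$2\sigma+\beta=2\gamma$, we obtain
\[
h_\Sigma+\textstyle\int\Phi_0\le q\bigl(h+(2\gamma-1)\lambda-2d\bigr)+O(\log q).
\]
By \eqref{eq:gap}, $P\le-\omega q+O(\log q)$. On the other hand,
$\log\mathcal N\le\omega q/2+O(1)$ by the choice of $M$. We now fix $q$ so
large that $P+1+\log\mathcal N<0$. Then the right-hand side of \eqref{eq:seg}
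is at most $C\theta^m\ee^{\beta k_0}$, uniformly in the segment and in $k_0$.

\emph{Step 3: from segments to functions.}
The norm of a matrix is at most the sum of the lengths of its columns. Foliate
a square of side $\epsilon\ee^{-k_0}$ by horizontal and by vertical segments.
By Step 2, the mean of $G_{mq}$ over this square is at most
$C\theta^m\ee^{\beta k_0}$. Also $G_{mq+i}\le CG_{mq}$ for $0\le i<q$. A cell
$Q\in\mathcal Q_N$ is covered by a bounded number of such squares with
$k_0=\lceil\log N\rceil$, so $\int_QG_n\le C\theta^nN^{\beta-2}$. By
\eqref{eq:sample},
\[
\int_\Omega G_n|u|^2\le C\theta^nN^{\beta}\|u\|_2^2\qquad(u\in V_N).
\]
For general $u$, apply this to the terms of
$u=P_1u+\sum_{j\ge1}(P_{2^j}-P_{2^{j-1}})u$ and use the triangle inequality in
$L^2(G_n\dd z)$. The resulting series converges because $\beta<2\tau$.
\end{proof}

The next lemma shows that the functions $G_k$, which involve only first
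derivatives of the dynamics, control Sobolev norms of any order.

\begin{lem}\label{lem:sob}
Let $\gamma>0$. For each $f\in V_N$ there is a smooth $F\ge0$, with
$\|F\|_{H^t}\le C_tN^t\|f\|_2$ for all $t\ge0$, such that for all $\eta>0$ and
$n\ge0$
\[
\|\LL^nf\|_{H^\gamma}^2\le C_\eta(\ee^nN)^\eta
\Bigl(N^{2\gamma}\int_\Omega G_nF^2+
\sum_{k<n}\int_\Omega G_k\,(\LL^{n-k}F)^2\Bigr).
\]
\end{lem}

\begin{proof}
Fix an integer $p>\max\{\gamma,1\}$. For $Q\in\mathcal Q_N$ let
$m_Q=\max_{0\le j\le p}N^{-j}\sup_Q\|D^jf\|$. Let $\chi_Q\ge0$ equal $1$
within distance $1/N$ of $Q$, vanish beyond distance $2/N$, and satisfy
$\|D^j\chi_Q\|\le C_jN^j$. Put $F=\sum_Qm_Q\chi_Q$. The bounds on $F$ follow
from \eqref{eq:JB} and \eqref{eq:sample} for integer $t$, and then for all $t$
by interpolation. By construction,
\begin{equation}\label{eq:major}
\|D^jf(\zeta)\|\le N^jF(\zeta')\qquad
\text{if }0\le j\le p\text{ and }|\zeta-\zeta'|\le1/N .
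\end{equation}

Let $\eta\in(0,1)$ and $E=(\ee^nN)^\eta$. We write $A\preceq A'$ if
$A\le C_\eta E^cA'$ with $c$ depending only on $p$. Since $\eta$ is arbitrary,
it suffices to prove the assertion in this sense. Choose $\epsilon\le1$ so
small that Lemma~\ref{lem:A2} applies and
$\epsilon\|\nabla\log w\|_\infty\le\eta$. Set $\delta_k=\epsilon$ for $k<n$
and $\delta_n=\epsilon/N$. Let $B_z$ be the largest closed disc centred at $z$
with $\diam\phi^kB_z\le\delta_k$ for $0\le k\le n$, and let $r(z)$ be its
radius. The function $r$ is $1$-Lipschitz. It satisfies $r_{\min}\le r\le1$,
where $\log(1/r_{\min})\le C(1+n+\log N)\preceq1$.

Lemma~\ref{lem:A2} gives
\begin{equation}\label{eq:der}
r(z)^j\sup_{B_z}\|D^j\phi^k\|\preceq\delta_k\qquad(1\le j\le p,\ 0\le k\le n).
\end{equation}
On $B_z$ the function $\log w_n$ varies by at most $\eta n$, and
\eqref{eq:der} gives $r(z)^j\|D^j\log w_n\|\preceq n\preceq1$ for
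$1\le j\le p$. Put $u=\LL^nf$ and $W(z)=\min_{B_z}\LL^nF$. The chain and
product rules, with \eqref{eq:major} and \eqref{eq:der}, show that
\[
r(z)^j\sup_{B_z}\|D^ju\|\preceq W(z)\qquad(0\le j\le p).
\]
If $p|v|\le r(z)$, it follows that
$|\Delta_v^pu(z)|\preceq(|v|/r(z))^pW(z)$. If $p|v|>r(z)$, each point
$z'=z+jv$, $0\le j\le p$, has $r(z')\le2p|v|$ and $|u(z')|\preceq W(z')$.
Hence $\|\Delta_v^pu\|_2^2\preceq\int\min\{1,|v|/r\}^{2p}W^2$, and
\eqref{eq:diff} gives
\begin{equation}\label{eq:scale}
\|u\|_{H^\gamma}^2\preceq\int_\Omega r^{-2\gamma}W^2 .
\end{equation}

By maximality of $B_z$, there is $k\le n$ with $\diam\phi^kB_z=\delta_k$. So
$\|D\phi^k\|\ge\delta_k/(2r(z))$ somewhere in $B_z$. By \eqref{eq:der} with
$j=2$, we have $\|D\phi^k\|\ge\delta_k/(4r(z))$ on a subset $B'\subset B_z$
with $r(z)^2\preceq|B'|$. Therefore
\[
r(z)^{-2\gamma}W(z)^2\preceq r(z)^{-2}\int_{B_z}\Psi,\qquad
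\Psi=(\LL^nF)^2\sum_{k=0}^n\delta_k^{-2\gamma}\|D\phi^k\|^{2\gamma}.
\]
For each $z'$ we have
\[
\int_{\{z\colon z'\in B_z\}}r(z)^{-2}\dd z\le
\int_{|z-z'|\le1}\max\{|z-z'|,r_{\min}\}^{-2}\dd z\preceq1 .
\]
Thus \eqref{eq:scale} and Fubini's theorem give
$\|u\|^2_{H^\gamma}\preceq\int\Psi$. In the $k$th term of $\Psi$, write
$\LL^nF=w_k\cdot(\LL^{n-k}F)\circ\phi^k$ and substitute $z=T^k\zeta$. In two
dimensions $\|D\phi^k(T^k\zeta)\|=\|DT^k(\zeta)\|/|\det DT^k(\zeta)|$, so
\eqref{eq:jac} completes the proof.
\end{proof}

Combining the last three lemmas gives the regularity of the solution.

\begin{prop}\label{prop:reg}
If $0\le\gamma<\alpha(s)$, then $\|\LL^n\|_{H^s\to H^\gamma}\le C\theta^n$. In
particular, $\RR\colon H^s\to H^\gamma$ is bounded.
\end{prop}

\begin{proof}
For $\gamma<\sigma_0$ this follows from Lemma~\ref{lem:low}. Let
$\gamma\ge\sigma_0$. By induction in steps of $\sigma_0/2$, we may assume the
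assertion, for every $s$, for all target exponents below $\gamma-\sigma_0/2$.
Choose $s'<s$ with $\gamma<\alpha(s')$. Then $2\gamma-\sigma_0<s'$, so there
is $\tau$ with
\[
\gamma-\sigma_0<\tau<\min\{\gamma-\sigma_0/2,\ s'-\gamma\}.
\]
For $f\in V_N$, Lemmas \ref{lem:sob} and \ref{lem:moment} and the inductive
bound from $H^{s'}$ to $H^\tau$ give
\begin{align*}
\|\LL^nf\|_{H^\gamma}^2
&\le C(\ee^nN)^\eta\Bigl(N^{2\gamma}\theta^n\|F\|_{H^\tau}^2
+\sum_{k<n}\theta^k\|\LL^{n-k}F\|_{H^\tau}^2\Bigr)\\
&\le C(\ee^nN)^\eta(n+1)\theta^nN^{2s'}\|f\|_2^2 ,
\end{align*}
where $\theta$ does not depend on $\eta$. Take $\eta$ so small that
$\ee^\eta\theta<1$ and $2s'+\eta<2s$, and sum over the dyadic pieces of a
general $f\in H^s$.
\end{proof}

\section{Convergence rates}\label{sec:conv}

From now on $\rho$ is admissible. A variant of C\'ea's classical argument
relates the error to the smoothness of $f$.

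\begin{lem}\label{lem:cea}
For $f_0\in L^2$, equations \eqref{eq:op} and \eqref{eq:proj} have unique
solutions $f,f_K\in L^2$. If $f\in H^\gamma$ and $0\le t\le\gamma$, then
\[
K^t\|(I-P_K)\RR\LL f_0\|_2\le\|f-f_K\|_{H^t}\le CK^{t-\gamma}\|f\|_{H^\gamma}.
\]
\end{lem}

\begin{proof}
On $L^2(\rho\dd x\dd y)$ we have $\|\Pi_K\LL\Pi_K\|\le\|\LL\|<1$. As the norm
of this space is equivalent to $\|\cdot\|_2$, the inverses
$(I-\Pi_K\LL\Pi_K)^{-1}$ exist and are uniformly bounded on $L^2$. For the
same reason $\|(I-\Pi_K)u\|_2\le C\|(I-P_K)u\|_2$. The identity
\[
(I-\Pi_K\LL\Pi_K)(f-f_K)=(I-\Pi_K)\LL f+\Pi_K\LL(I-\Pi_K)f
\]
now gives $\|f-f_K\|_2\le CK^{-\gamma}\|f\|_{H^\gamma}$. Since
$f_K-f_0\in V_K$, we also have $(I-P_K)(f-f_K)=(I-P_K)\LL f$. The lower bound
follows because $\LL f=\RR\LL f_0$. The upper bound follows by applying
\eqref{eq:JB} to $P_K(f-f_K)$ and to $(I-P_K)\LL f$.
\end{proof}

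It remains to find sources for which $\RR f_0$ has a large Fourier tail. We
shall place them where orbits of $\phi$ leave the vicinity of a hyperbolic
set. Fix an ergodic measure $\nu$ with characteristics $h,d$ and $\lambda>0$,
and let $0<\eta<\lambda/4$.

\begin{lem}\label{lem:horse}
There are a compact invariant set $X$ and $\epsilon>0$ with the following
properties, where $X_j$ denotes the closed $j\epsilon$-neighbourhood of $X$.
\begin{enumerate}[(i)]
\item Every two-sided orbit contained in $X_4$ lies in $X$.
\item If $\phi^kz\in X_4$ for $0\le k<n$, then
\[
\|D\phi^n(z)\|\ge C^{-1}\ee^{n(\lambda-\eta)},\quad
\|D\phi^n(z)^{\pm1}\|\le C\ee^{n(\lambda+\eta)},\quad
w_n(z)\ge C^{-1}\ee^{-n(d+\eta)}.
\]
\item The sets $U_n=\{z\colon\phi^kz\in X_2\text{ for }0\le k<n\}$ satisfy
$|U_n\setminus U_{n+1}|\ge\ee^{n(h-\lambda-3\eta)}$ for all large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
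We apply Katok's horseshoe theorem \cite{Kat} to $\phi$, in the form given in
\cite[Theorem 3.3]{ACW}. It provides a transitive, locally maximal, totally
disconnected hyperbolic set $X$ with topological entropy above $h-\eta/2$. All
invariant measures on $X$ lie in a prescribed neighbourhood of $\nu$, so we
may assume that they satisfy $\int\log w>-d-\eta/2$. Moreover, for some
iterate, unstable and stable vectors on $X$ grow at exponential rates within
$\eta/2$ of $\lambda$ and $-\lambda$. If $\nu$ is carried by a periodic orbit,
we take that orbit as $X$.

Local maximality gives (i) for small $\epsilon$. For a large fixed iterate,
the inequalities in (ii) hold strictly on $X$ with $C=1$, the first one for
all unit vectors of a strictly invariant unstable cone field. These properties
persist in a neighbourhood of $X$, and iteration gives (ii).

By \cite[Proposition 4.8 and Theorem 4.11]{Bow}, the area of the set of points
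which stay within a small fixed distance of some orbit of $X$ for $n$ steps is
$\ee^{nP_X+o(n)}$. Here $P_X$ is the pressure of $-\log\|D\phi|_{E^u}\|$ on
$X$, and $P_X<0$ unless $X$ is an attractor. By shadowing, the same
asymptotics holds for $|U_n|$. An attractor contains its unstable curves and
so is not totally disconnected. With the variational principle we get
$h-\lambda-\eta\le P_X<0$. For $k\ge n$, the map $\phi^{k-n}$ sends
$U_k\setminus U_{k+1}$ into $U_n\setminus U_{n+1}$. Hence, by \eqref{eq:jac},
\[
\ee^{nP_X+o(n)}=|U_n|-|U_{2n}|=\sum_{k=n}^{2n-1}|U_k\setminus U_{k+1}|
\le Cn\ee^{\eta n}|U_n\setminus U_{n+1}| ,
\]
which proves (iii).
\end{proof}

We enlarge $U_n\setminus U_{n+1}$ to
\[
Z_n=\{z\colon\phi^kz\in X_3\text{ for }0\le k<n,\
\dist(\phi^nz,X)\ge\epsilon\}.
\]
Let $B(\zeta,r)$ be the disc with centre $\zeta$ and radius $r$. Fix a smooth
function $0\le\chi\le1$ which is supported in $B(0,1)$ and equals $1$ on
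$B(0,1/2)$. The next lemma rules out cancellation between the terms of
$\sum_n\LL^nf_0$ when finite differences are taken.

\begin{lem}\label{lem:spike}
Fix $p\in\mathbb N$. For all sufficiently large $n$, all $\zeta\in\Omega$ and
all $0<r\le\ee^{-6\eta n}$, the source $f_0=\chi((\cdot-\zeta)/r)$ satisfies
\[
\|\Delta_v^p\RR f_0\|_2\ge C^{-1}\ee^{-n(d+\eta)}|S|^{1/2},\qquad
S=Z_n\cap\phi^{-n}B(\zeta,r/2),
\]
for some $v$ of length $\ell=r\ee^{-n(\lambda-2\eta)}$. The constant does not
depend on $\zeta$ or $r$.
\end{lem}

\begin{proof}
Choose $L$ with $\|w\|_\infty^L/(1-\|w\|_\infty)\le2^{-p-2}$. We first show
that there is $\delta>0$ such that, for large $n$,
\begin{equation}\label{eq:iso}
\dist(\phi^kz,\phi^nz)\ge\delta\qquad(z\in Z_n,\ 0\le k\le n+L,\ k\ne n).
\end{equation}
If not, take a sequence of triples $(n,k,z)$ along which $n\to\infty$, the
distance tends to zero and $\phi^nz\to z_*$. Then $z_*\notin X$, and the
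backward orbit of $z_*$ lies in $X_3$. If $n-k$ is constant along a
subsequence, $z_*$ is periodic. If $n-k\to\infty$, the forward orbit of
$z_*=\lim\phi^kz$ lies in $X_3$. In both cases the whole orbit lies in $X_3$,
contradicting Lemma~\ref{lem:horse}(i).

Now let $z\in S$. Choose a coordinate vector $\mathbf e$ with
$|D\phi^n(z)\mathbf e|\ge\|D\phi^n(z)\|/2$, and put $z_j=z+j\ell\mathbf e$ for
$1\le j\le p$. By induction on $k$ and Lemma~\ref{lem:horse}(ii), the image
under $\phi^k$ of the segment from $z$ to $z_p$ stays in $X_4$ for $k<n$, and
for $k\le n$ it has length at most
\begin{equation}\label{eq:len}
C\ell\,\ee^{k(\lambda+\eta)}\le C\ee^{-3\eta n}.
\end{equation}
After enlarging $C$, the bound $C\ee^{-3\eta n}$ holds for $k\le n+L$. On the
segment, the chain rule gives
$\|D^2\phi^n\|\le C\sum_{k<n}\ee^{(n+k)(\lambda+\eta)}
\le C\ee^{2n(\lambda+\eta)}$. By Taylor's formula,
\[
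|\phi^nz_j-\phi^nz|\ge C^{-1}r\ee^{\eta n}-Cr^2\ee^{6\eta n}\ge2r
\]
for large $n$. Together with \eqref{eq:iso} and \eqref{eq:len}, this shows
that $f_0(\phi^kz_j)=0$ for all $0\le k\le n+L$. By \eqref{eq:len} we also
have $w_n(z_j)\le2w_n(z)$ for large $n$. Therefore
\[
0\le\RR f_0(z_j)\le\sum_{k>n+L}w_k(z_j)\le2^{-p-1}w_n(z),
\]
whereas $\RR f_0(z)\ge\LL^nf_0(z)=w_n(z)$. It follows that
$|\Delta^p_{\ell\mathbf e}\RR f_0(z)|\ge w_n(z)/2$. One of the two choices of
$\mathbf e$ occurs on at least half of $S$, and the lower bound on $w_n$
finishes the proof.
\end{proof}

\begin{prop}\label{prop:lower}
For $s>0$ let $e_K=\|(I-P_K)\RR\|_{H^s\to L^2}$. Then $e_K\ge C^{-1}K^{-s}$
and
\[
\liminf_{K\to\infty}\frac{\log e_K}{\log K}\ge-\alpha(s).
\]
\end{prop}

\begin{proof}
The first bound follows by taking $f_0=(I-\LL)\ee^{\mathrm iKx}$.

Next let $f_0$ be as in Lemma~\ref{lem:spike}. Then
$\|f_0\|_{H^s}\le Cr^{1-s}$ and $\|\RR f_0\|_2\le C$, and so
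\[
\|\Delta_v^p\RR f_0\|_2\le2^p\|(I-P_K)\RR f_0\|_2+C(K\ell)^p .
\]
We shall make two choices of $n$, $r$ and $\zeta$. In both,
$K\ell\le\ee^{-\eta n}$ and $|S|\ge\ee^{-C_0n}$ for large $n$, with $C_0$
independent of $p$. If $p$ is fixed large enough, the term $C(K\ell)^p$ is
then negligible compared with the bound of Lemma~\ref{lem:spike}. Hence, for
large $K$,
\begin{equation}\label{eq:eK}
e_K\ge C^{-1}\ee^{-n(d+\eta)}\,r^{s-1}|S|^{1/2}.
\end{equation}

First take $n=\lceil(\log K)/\lambda\rceil$ and $r=\ee^{-6\eta n}$, so that
$\ell=\ee^{-n(\lambda+4\eta)}$. Cover $\Omega$ by at most $Cr^{-2}$ discs of
radius $r/2$. By Lemma~\ref{lem:horse}(iii), the centre $\zeta$ of one of them
gives $|S|\ge C^{-1}r^2\ee^{n(h-\lambda-3\eta)}$. From \eqref{eq:eK},
\[
\liminf_{K\to\infty}\frac{\log e_K}{\log K}\ge
-\frac{2d+\lambda-h+(12s+5)\eta}{2\lambda}.
\]

Second, take $n=\lceil(\log K)/(2\lambda-\eta)\rceil$ and
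$r=\ee^{-n(\lambda+2\eta)}$, so that $\ell=\ee^{-2n\lambda}$. Choose
$\zeta\in\phi^n(U_n\setminus U_{n+1})$. By induction on $k$ and
Lemma~\ref{lem:horse}(ii), the set $\phi^{-k}B(\zeta,r/2)$ lies in $X_3$ and
has diameter at most $Cr\ee^{k(\lambda+\eta)}\le C\ee^{-\eta n}$ for
$1\le k\le n$. Thus $S$ is all of $\phi^{-n}B(\zeta,r/2)$, and
$|S|\ge C^{-1}\ee^{-\eta n}r^2$ by \eqref{eq:jac}. From \eqref{eq:eK},
\[
\liminf_{K\to\infty}\frac{\log e_K}{\log K}\ge
-\frac{d+s\lambda+(2s+2)\eta}{2\lambda-\eta}.
\]
Letting $\eta\to0$ and optimising over $\nu$, we obtain the lower bounds
$-\sigma_1$ and $-(s+\sigma_0)/2$.
\end{proof}

We now have all the ingredients of the main result.

\begin{theorem}\label{thm:main}
Consider a convex billiard with $C^\infty$ boundary of positive curvature, a
$C^\infty$ weight $w\colon\Omega\to(0,1)$ and an admissible density $\rho$.
Let $\sigma_0$, $\sigma_1$ and $\alpha$ be given by \eqref{eq:sigma} and
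\eqref{eq:alpha}. For real $s>0$ and $0\le t<\alpha(s)$, put
\[
\mathcal E_K=\sup\{\|f-f_K\|_{H^t}\colon\|f_0\|_{H^s}\le1\},
\]
where $f$ and $f_K$ solve \eqref{eq:op} and \eqref{eq:proj}.
\begin{enumerate}[(i)]
\item We have
$\displaystyle\lim_{K\to\infty}\frac{\log\mathcal E_K}{\log K}=t-\alpha(s)$.
\item If $s<\sigma_0$, then $C^{-1}K^{t-s}\le\mathcal E_K\le CK^{t-s}$ for all
$K\in\mathbb N$.
\item If $\sigma_1<\infty$, then for all $f_0$ in a residual subset of
$C^\infty(\Omega,\mathbb R)$ the solution $f$ lies in no $H^\gamma$ with
$\gamma>\sigma_1$, and
$\displaystyle\limsup_{K\to\infty}\frac{\log\|f-f_K\|_2}{\log K}=-\sigma_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:cea} and Proposition~\ref{prop:reg} give
$\mathcal E_K\le CK^{t-\gamma}$ for $t\le\gamma<\alpha(s)$. If $s<\sigma_0$,
Lemma~\ref{lem:low} allows $\gamma=s$. Since $\LL$ is invertible on $H^s$,
Lemma~\ref{lem:cea} also gives $\mathcal E_K\ge C^{-1}K^te_K$. Now (i) and
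(ii) follow from Proposition~\ref{prop:lower}.

For (iii), let $\gamma>\sigma_1$. By Proposition~\ref{prop:lower}, the
operators $K^\gamma(I-P_K)\RR\LL$ are not uniformly bounded from $H^s$ to
$L^2$ for any $s$. They are therefore not equicontinuous on the Fr\'echet
space $C^\infty(\Omega,\mathbb R)$. By the Banach--Steinhaus theorem,
$\sup_KK^\gamma\|(I-P_K)\LL f\|_2=\infty$ for a residual set of $f_0$. For
such $f_0$ we have $f\notin H^\gamma$ by \eqref{eq:JB}, and
$K^\gamma\|f-f_K\|_2$ is unbounded by Lemma~\ref{lem:cea}. Intersect these
sets along a sequence $\gamma\downarrow\sigma_1$. The reverse inequality for
the limit superior is (i) with $s$ large.
\end{proof}

\begin{rem}
Equation \eqref{eq:proj} amounts to a finite linear system for $\Pi_Kf_K$,
because $(I-\Pi_K)f_K=(I-\Pi_K)f_0$. Proposition~\ref{prop:lower} bounds the
distance from $f$ to $V_K$, so no other method with values in $V_K$ has a
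better exponent.
\end{rem}

\section{Discussion and examples}\label{sec:disc}

Theorem~\ref{thm:main} distinguishes three regimes. Up to $s=\sigma_0$, every
derivative of the source contributes one power of $K$. Between $\sigma_0$ and
$2\sigma_1-\sigma_0$ it contributes half a power. The worst sources then have
a width of about $K^{-1/2}$, and are drawn out into filaments of width about
$K^{-1}$. Beyond $2\sigma_1-\sigma_0$ further smoothness brings no gain, since
the error is dominated by filaments which the dynamics creates from a broad
source. A periodic orbit with exponent $\lambda>0$ and damping rate $d$
already forces
\begin{equation}\label{eq:ceiling}
\alpha(s)\le\sigma_1\le\tfrac12+d/\lambda\qquad\text{for all }s.
\end{equation}

In the disc, $T(x,y)=(x+\pi-2y,y)$ preserves area and all Lyapunov exponents
vanish. So $\rho=1$ is admissible and $\sigma_0=\infty$. Part (ii) then
contains the error bound of \cite{SRC}, whose anisotropic spaces satisfy
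$H^{(s_1,s_2)}\subset H^{s_2}$ and $H^{t_1}\subset H^{(t_1,t_2)}$ for
$s_1\ge s_2$ and $t_1\ge t_2$. It also covers real exponents and weights
without rotational symmetry.

For other tables we take $w=\mu$ constant and use the mirror equation
\cite{Tab}. Let $u_j$ be the transverse displacement of a neighbouring ray at
the $j$th collision, and let $\ell_j$ be the length of the following chord.
Then
\begin{equation}\label{eq:mirror}
\frac{u_{j+1}-u_j}{\ell_j}-\frac{u_j-u_{j-1}}{\ell_{j-1}}
=-\frac{2\kappa_j}{\cos y_j}\,u_j .
\end{equation}
If $\ell$, $\kappa$ and $\cos y$ are constant along an orbit, then
$\cosh\lambda=\max\{1,\ \kappa\ell/\cos y-1\}$.

Consider first the ellipse $\Gamma(x)=(a\cos x,b\sin x)$ with $a>b$ and
$c=\sqrt{a^2-b^2}$. Joachimsthal's integral
$\mathcal I=(a^2\sin^2x+b^2\cos^2x)\cos^2y$ is invariant \cite{Tab}. If
$\lambda(\nu)>0$, then $\mathrm d\mathcal I$ annihilates both Oseledets
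directions, because each is contracted in one direction of time. So $\nu$ is
carried by the critical set of $\mathcal I$. This set consists of the circle
$\cos y=0$, which is fixed pointwise, and the orbits along the two axes. We
have $\kappa\ell=2b^2/a^2$ on the minor axis and $\kappa\ell=2a^2/b^2$ on the
major axis. Hence only the major axis has a positive exponent, namely
$\log\frac{a+c}{a-c}$, and
\[
\sigma_0=\frac{\log(1/\mu)}{\log\frac{a+c}{a-c}},\qquad
\alpha(s)=\min\Bigl\{s,\ \frac{s+\sigma_0}2,\ \sigma_0+\frac12\Bigr\}.
\]
All three regimes thus occur in every non-circular ellipse, although the
dynamics is integrable. For $c/a=1/2$ and $\mu=0.9$ the exponent never reaches
$0.6$.

Finally, consider the table with polar radius $1+\delta\cos3x$ and
$\delta=0.01$, which was studied numerically in \cite{SRC}. The triangular
orbit through the points of largest radius has $\ell=\sqrt3(1+\delta)$,
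$\cos y=\sqrt3/2$ and $\kappa=(1+10\delta)/(1+\delta)^2$. This gives
$\cosh\lambda=119/101$, and so $\lambda>0.58$.

We can also bound all exponents of this table from above. The formula for the
curvature in polar coordinates gives $0.91<\kappa<1.081$, so that
$\Lambda=\kappa_{\max}/\kappa_{\min}<1.19$. By Blaschke's rolling theorem
\cite{Bla}, both chords at a collision have lengths between
$2\cos y/\kappa_{\max}$ and $2\cos y/\kappa_{\min}$. In terms of
$v_j=u_j+u_{j-1}$, equation \eqref{eq:mirror} reads
\[
\frac{v_{j+1}}{\ell_j}+\frac{v_j}{\ell_{j-1}}
=\Bigl(\frac2{\ell_j}+\frac2{\ell_{j-1}}-\frac{2\kappa_j}{\cos y_j}\Bigr)u_j .
\]
Therefore $|v_{j+1}|\le\Lambda|v_j|+2(\Lambda^2-1)|u_j|$ and
$|u_{j+1}|\le|u_j|+|v_{j+1}|$. So $|u_j|+|v_j|$ grows by a factor less than $3$
per collision. Away from $\cos y=0$ this expression is a norm on tangent
vectors, and recurrence gives $\lambda(\nu)\le\log3$ for all $\nu$. The same
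chord bounds give $|\det DT|\le\Lambda\max|\Gamma'|/\min|\Gamma'|<1.22$. Hence
$\rho=1$ is admissible for $\mu\le0.9$, and Theorem~\ref{thm:main} applies to
the scheme of \cite{SRC} without modification.

The computations for this table in \cite{SRC} used $\mu=0.1$ and sources of
Sobolev order less than $2$. In that case $\sigma_0\ge\log10/\log3>2$, so part
(ii) proves the error bounds suggested there. However, these bounds do not
extend to all orders, because $\sigma_1<4.5$ by \eqref{eq:ceiling}. For
$\mu=0.9$, the value used for the disc in \cite{SRC}, inequality
\eqref{eq:ceiling} gives $\sigma_1<0.69$. At this damping, a one per cent
deformation of the disc turns convergence faster than every power into
convergence no faster than $K^{-0.69}$ for generic smooth sources. The
agreement with the circular rates for this table was thus due to the strong
damping.

Some questions remain. For $s\ge\sigma_0$ we have identified the error only up
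to a factor $K^{o(1)}$. We have not proved that the unweighted projection is
stable when $\rho=1$ is not admissible. Tables with corners or points of zero
curvature are not covered, and the second table of \cite{SRC}, with
$\delta=0.1$, is of the latter kind.

\appendix
\section{Reparametrisation estimates}

Both lemmas are variants of arguments of Yomdin \cite{Yom}; the restriction on
the speed in the first follows Burguet \cite{Bur}. We include proofs of the
forms used above.

Fix an integer $M\ge2$. A smooth curve $\psi\colon[0,1]\to\Omega$ is
\emph{$\ell$-bounded} if $|\psi^{(j)}|\le\ell$ for $1\le j\le M$. It is
$\ell$-bounded \emph{on an interval} $J$ if its restriction to $J$,
reparametrised affinely by $[0,1]$, is $\ell$-bounded.

\begin{lem}\label{lem:A1}
There is a constant $C_M$, depending only on $M$, such that for every smooth
diffeomorphism $g$ of $\Omega$ there is $\epsilon>0$ with the following
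property. Let $0<\ell,\ell'\le\epsilon$ and let $\psi$ be $\ell$-bounded. Let
$Z$ be either the set where $|(g\circ\psi)'|\le\ell'$, or the set where
$g\circ\psi$ lies in a given disc $B(\zeta,\ell')$. Then $Z$ is covered by at
most $C_M(1+\|Dg\|_\infty\ell/\ell')^{1/M}$ intervals on which $g\circ\psi$ is
$\ell'$-bounded.
\end{lem}

\begin{proof}
For small $\epsilon$, a lift of $g\circ\psi$ meets at most one lift of the
disc, and the chain rule gives
$|(g\circ\psi)^{(M)}|\le\|Dg\|_\infty\ell+C_{g,M}\ell^2\le2\|Dg\|_\infty\ell$.
Divide $[0,1]$ into $\lceil(2\|Dg\|_\infty\ell/\ell')^{1/M}\rceil$ equal parts
and rescale each to $[0,1]$; this does not increase the speed. The rescaled
curve has $M$th derivative at most $\ell'$. It therefore differs from its
Taylor polynomial $\mathsf p$ of degree $M-1$ by at most $\ell'$, and the same
holds for derivatives up to order $M$.

The corresponding part of $Z$ lies in $\{|\mathsf p'|\le2\ell'\}$ or in
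$\{|\mathsf p-\zeta|\le2\ell'\}$. Either set is a union of at most $2M$
intervals. On each of them, Markov's inequality for polynomials shows that
$\mathsf p$, and hence the curve, is $A\ell'$-bounded for an integer $A$
depending only on $M$. Divide each of these intervals into $A$ equal parts.
\end{proof}

\begin{lem}\label{lem:A2}
For $p\in\mathbb N$ and $\eta\in(0,1)$ there are $\epsilon>0$ and $C$ such
that, if $B$ is a disc of radius $r$ with $\diam\phi^kB\le\epsilon$ for
$0\le k\le n$, then
\[
r^j\sup_B\|D^j\phi^n\|\le C\ee^{\eta n}(\diam\phi^nB)^{1-\eta}
\qquad(1\le j\le p).
\]
\end{lem}

\begin{proof}
Put $A=\|D\phi\|_\infty+2$, and choose $M$ with $p/M\le\eta$ and
$A^{p/M}\le\ee^\eta$. Let $z$ be the centre of $B$. On the unit disc define
$u_k=\phi^k(z+r\,\cdot)$, and put $m_k=\epsilon+\|D^Mu_k\|_\infty$. The
Landau--Kolmogorov interpolation inequality gives
\begin{equation}\label{eq:LK}
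\|D^ju_k\|_\infty\le C(\diam\phi^kB)^{1-j/M}\,m_k^{j/M}\qquad(1\le j\le M),
\end{equation}
with $C$ depending only on $M$. The derivative $D^M(\phi\circ u_k)$ is the sum
of $D\phi\cdot D^Mu_k$ and of terms containing $i\ge2$ derivatives of $u_k$
whose orders add up to $M$. By \eqref{eq:LK}, each term of the second kind is
at most $C_{\phi,M}\epsilon^{i-1}m_k$. If $\epsilon\le1$ is small enough, it
follows that $m_{k+1}\le Am_k$. As $m_0=\epsilon$, we obtain $m_n\le A^n$, and
\eqref{eq:LK} with $k=n$ gives the result.
\end{proof}

\end{document}
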